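\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{prb}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\hN}{\widehat N}
\newcommand{\ol}{\overline}
\newcommand{\fin}{\hfill$\diamond$}
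\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\ih}{ih}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Explicit weight filtrations on GKZ-systems]{Explicit weight filtrations and submodules of GKZ-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an integer $d\times n$ matrix with $\ZZ A=\ZZ^d$. For saturated pointed $A$ and parameter zero, Reichelt and Walther computed the graded pieces of the weight filtration on the GKZ-system. They found the filtration itself for $d\le 3$ and for simplicial cones. We determine the filtration itself for every $A$ and every parameter. The weight of a differential operator is decided by a two-step recursion for ideals in a commutative polynomial ring, and each level has generators cut out by explicit linear equations. We assume neither normality, pointedness, homogeneity nor non-resonance.

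For real parameters, our filtration is the weight filtration of the essentially unique mixed Hodge module structure on the Fourier--Laplace transformed system. For all complex parameters, we classify the submodules of the system. It follows that the filtration is the smallest one with semisimple quotients that contains the filtration by dimension of support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weights on a torus embedding}

The direct image of a pure Hodge module under an open embedding is rarely pure, and its weight filtration is hard to locate even when the graded pieces are known. Torus embeddings are a natural test case. An integer matrix $A=(\ba_1,\dots,\ba_n)$ with $\ZZ A=\ZZ^d$ defines
\[
h\colon T=(\CC^*)^d\to\CC^n,\qquad t\mapsto(t^{\ba_1},\dots,t^{\ba_n}).
\]
Let $D=\CC\langle x,\del\rangle$ be the $n$-th Weyl algebra, put $\theta_j=x_j\del_j$, and let $I_A\subseteq\CC[\del]$ be the toric ideal. The GKZ-system with parameter $\beta\in\CC^d$ is
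\[
M_A^\beta=D/\big(D\,I_A+D\,(A\theta-\beta)\big).
\]
Up to Fourier--Laplace transform, it is the direct image of $\cO_Tt^{-\beta}$ for many $\beta$, though not for all \cite{SW09}.

Suppose that $\NN A$ is saturated and pointed. Then $M_A^0$ corresponds to $h_+\cO_T$, and its simple constituents $C_F$ are indexed by the faces $F$ of $\sigma=\RR_{\ge0}A$. Reichelt and Walther \cite[Thm.~3.17]{RW22} proved that
\begin{equation}\label{eq-RW}
[\gr^W_{d+e}M_A^0:C_F]=\ih^{d-d_F-e}(Y_{A/F}).
\end{equation}
Here $d_F=\dim F$, the affine toric variety $Y_{A/F}$ has as its fan the faces of $\sigma/F$, and $\ih^k=\dim\IH^k$.

\subsection{The filtration itself}

Formula \eqref{eq-RW} does not say which elements have a given weight. On the generic fiber, the filtration-by-faces of Batyrev answers this question \cite{Bat93,Sti98}. On $M_A^0$ it is the right answer only for simplicial $\sigma$; see \cite{Fan20,RW22}. Correction terms for $d=3$ are found in \cite[\S5]{RW22}. In \cite[\S6]{RW22}, explicit generators for $d\ge5$, non-normal semigroups and nonzero parameters are listed as open problems. We treat them together.

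\begin{prb}
For arbitrary $A$ and $\beta$, describe the levels of the weight filtration as submodules of $M_A^\beta$, by equations and by generators.
\end{prb}

\subsection{Results and techniques}

We view a face $F$ as a set of column indices, with complement $F^c$. For $\gamma\in\CC^d$ define ideals of $P=\CC[\theta_1,\dots,\theta_n]$ by $J_k(\gamma)=P$ for $k\le0$, and
\begin{equation}\label{eq-J}
J_k(\gamma)=\bigcap_{(F,u)}\Big((A\theta-\gamma)\cdot J_{k-2}(\gamma)+(\theta_j-u_j\mid j\notin F)\Big)
\end{equation}
for $k>0$. The intersection runs over the finitely many pairs with $d_F<k$, $u\in\NN^{F^c}$ and $\gamma-Au\in\CC F$. Put $[\theta]_u=\prod_j\theta_j(\theta_j-1)\cdots(\theta_j-u_j+1)$.

\begin{defn}\label{def-W}
Let $W_{2d-k}M_A^\beta$ be spanned by the classes of the operators
\[
\sum_{Au-Av=\alpha}c_{u,v}\,x^u\del^v\qquad\text{with}\qquad \sum c_{u,v}\,[\theta]_u\in J_k(\beta+\alpha),
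\]
where $\alpha$ runs through $\ZZ^d$.\fin
\end{defn}

The following results hold for every $A$ with $\ZZ A=\ZZ^d$.

\begin{enumerate}
\item For real $\beta$, the transformed system carries a complex mixed Hodge module structure, unique up to a twist, and $W$ is its weight filtration (Theorem~\ref{thm-hodge}). For non-real $\beta$ there is no such structure.

\item For every $\beta\in\CC^d$, each level of $W$ has explicit generators (Theorem~\ref{thm-gens}). In the setting of \eqref{eq-RW} the result reads
\begin{equation}\label{eq-gens0}
W_{2d-k}M_A^0=\sum_{d_F+2i=k}D\cdot\cP_F^i\cdot\prod_{j\in F}\del_j\qquad(k\ge0),
\end{equation}
where $\cP^i_F$ is a space of forms of degree $i$ in $\theta$, given by linear conditions along the faces above $F$.

\item For every $\beta\in\CC^d$, the submodules of $M_A^\beta$ correspond bijectively to those of a finite-dimensional module over a graded algebra built from the faces of $\sigma$ (Theorem~\ref{thm-lattice}). The filtration $W$ corresponds to the grading. Formula \eqref{eq-RW} is a special case of the resulting description of $\gr^W$ (Corollary~\ref{cor-gr}).

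\item Let $B^k$ be the smallest submodule of $M_A^\beta$ whose quotient, after transform, has support of dimension less than $k$. Then
\[
W_{2d-k}=B^k+\rad W_{2d-k+1}
\]
(Corollary~\ref{cor-rad}). In the setting of \eqref{eq-RW}, $B$ is Batyrev's filtration, and $W$ is both the radical and the socle filtration.
\end{enumerate}

The method is to let the parameter vary. The resulting family is a direct sum of polynomial rings, and restriction to faces makes its completion a flabby sheaf on a finite poset. Strictness of morphisms of Hodge modules then forces the recursion \eqref{eq-J}. Decomposing the sheaf into intersection cohomology sheaves gives the generators and the submodules.

\subsection{Related work}

Hodge structures on GKZ-systems originate in \cite{Rei14}, and the mixed Gau\ss--Manin systems of Steiner \cite{Ste19} cover all parameters when $A$ is normal. Weight filtrations on twisted localizations are studied through $V$-filtrations and $b$-functions in \cite{LY26,LP26}; a general GKZ-system is not such a localization.

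Several of our tools are borrowed. Lemma~\ref{lem-gkz} uses the standard pairs of \cite{SST00} and the sets $E_\tau(\beta)$ of Mutsumi Saito \cite{Sai01}, who also determined the simple quotients of $M_A^\beta$ \cite{Sai11}. The decomposition of flabby sheaves on fans is due to \cite{BBFK02,BL03}. It was applied to semigroup rings and to generic fibers of hypergeometric systems in \cite{BM03,Bor14}. Related filtrations on such sheaves appear in \cite{Kar19,Tsa22}.

Closest to Section~\ref{sec-sub} is the Koszul duality of Braden and Lunts \cite{BL06}, which describes perverse sheaves with unipotent monodromy on a normal affine toric variety as modules over a Koszul ring. In that case, Theorem~\ref{thm-lattice} and Proposition~\ref{prop-deg1} are a concrete $D$-module form of a part of their theory. Our proofs do not depend on it. The passage from a grading to radical and socle filtrations follows \cite[\S2.4]{BGS96}.

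\section{Hodge modules and sheaves on cones}

\begin{ntn}
Fix $A$ with $\ZZ A=\ZZ^d$ and $\beta\in\CC^d$, and put $\Gamma=\beta+\ZZ^d$. A \emph{face} $F$ is the set of all $j$ such that $\ba_j$ lies on a given face of $\sigma$. We identify it with the corresponding submatrix, so the largest face is $A$. Put $\del^F=\prod_{j\in F}\del_j$. Choose a real linear form $\ell_F$ that is zero on the columns in $F$ and positive on the others.

We regard every $D$-module as a module on $\widehat V=\Spec\CC[\del]$, on which the $-x_j$ are the coordinate vector fields. This suppresses the Fourier--Laplace transform: supports, direct images and Hodge structures always refer to $\widehat V$. Let $h_F\colon T_F=\Spec\CC[\ZZ F]\to\widehat V$ be the embedding of the orbit of $F$, with closure $X_F$. For $\lambda\in\CC F/\ZZ F$ put $\cO^\lambda=\cO_{T_F}t^{-\lambda}$.\fin
\end{ntn}

\subsection{Hodge modules}

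We use algebraic mixed Hodge modules with complex coefficients; see \cite{SS}, \cite{Moc15} and the summary in \cite[\S2.1]{DV23}. For rational $\beta$, Saito's theory \cite{Sai90a} with extended scalars suffices. Besides the six functors, we need the following standard facts.

\begin{itemize}
\item[(H1)] Morphisms are strict for $W$, finite direct images preserve weights, and pure objects are semisimple as $D$-modules. So if the underlying $D$-module has a unique simple submodule, this is the part of lowest weight. If it has a unique maximal submodule, the quotient is the part of highest weight.
\item[(H2)] For mixed Hodge modules $M,M'$, the space $\Hom_D(M,M')$ carries a mixed Hodge structure such that $\Hom_D(M,M')\otimes M\to M'$ is a morphism. This is the adjunction between tensor product and internal Hom; compare \cite[\S2]{Sai90b}.
\end{itemize}

\begin{lem}\label{lem-mhm}
Let $M$ be a mixed Hodge module.
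\begin{enumerate}
\item Let $\Sigma$ be a set of simple $D$-modules that underlie Hodge modules. The largest quotient of $M$ with all composition factors in $\Sigma$ is a quotient mixed Hodge module.
\item If $\End_D(M)=\CC$, any other mixed Hodge module structure on the same $D$-module differs from $M$ by a one-dimensional Hodge structure.
\end{enumerate}
\end{lem}
\begin{proof}
For $C\in\Sigma$, the map $M\to\Hom_D(M,C)^*\otimes C$ is a morphism by (H2). Replace $M$ by its kernel, and repeat until no nonzero map to a member of $\Sigma$ is left. The final submodule is the kernel of the quotient in (1). In (2), the evaluation map of (H2) is an isomorphism.
\end{proof}

\subsection{Intersection cohomology sheaves}

Let $\cA=\CC[s_1,\dots,s_d]$ be the ring of polynomial functions on $\CC^d$, with $\deg s_i=2$. Put $\fm=(s_1,\dots,s_d)$ and $\ol K=K/\fm K$. For faces $F\subseteq G$, let $\cA_G$ and $\cA_{G/F}$ be the rings of polynomial functions on $\CC G$ and $\CC G/\CC F$. We use the bar for modules over these rings as well.

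A \emph{sheaf} $K$ on a finite poset is a family of modules $K_\eta$ with transitive restriction maps $K_\eta\to K_\zeta$ for $\zeta\le\eta$. A subset $\Delta$ is \emph{open} if it is closed downwards. For open $\Delta\subseteq\Delta'$ put
\[
K(\Delta)=\varprojlim_{\eta\in\Delta}K_\eta,\qquad K(\Delta',\Delta)=\ker\big(K(\Delta')\to K(\Delta)\big).
\]
Write $K({<}\eta)$ for the sections over $\{\zeta\mid\zeta<\eta\}$, and $K^!_\eta$ for the kernel of $K_\eta\to K({<}\eta)$. The sheaf is \emph{flabby} if these last maps are onto. Equivalently, every section over an open set extends to the whole poset.

For a face $F$, let $\cI^F$ be the equivariant intersection cohomology sheaf of the pointed cone $\sigma/F$, with complex coefficients. It is a graded sheaf on $\{G\mid G\supseteq F\}$ with $\cI^F_F=\CC$. It lives in even non-negative degrees, and its degree zero part is spanned by a global section $1$. Let $Y_{G/F}$ be the toric variety whose fan consists of the faces of the cone $G/F$. For $c=d_G-d_F>0$ the following holds; see \cite{BBFK02,BL03} and the survey \cite[\S2]{Bra06}.

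\begin{itemize}
\item[(I1)] The module $\cI^F_G$ is free of finite rank over $\cA_{G/F}$, and the map $\ol{\cI^F_G}\to\ol{\cI^F({<}G)}$ is bijective. In particular $\cI^F$ is flabby.
\item[(I2)] We have $\ol{\cI^F_G}\simeq\IH^\bullet(Y_{G/F})$, which lives in degrees $<c$, and $\ol{(\cI^F_G)^!}\simeq\IH_c^\bullet(Y_{G/F})$, which lives in degrees $>c$.
\end{itemize}

\section{A polynomial model for torus embeddings}

\subsection{Basic constructions}

\begin{ntn}
Let $N=\bigoplus_{\gamma\in\Gamma}Pe_\gamma$. With $\mathbf 1_j$ the $j$-th unit vector, the formul\ae
\begin{gather*}
x_j\cdot p\,e_\gamma=\theta_j\,p(\theta-\mathbf 1_j)\,e_{\gamma+\ba_j},\qquad
\del_j\cdot p\,e_\gamma=p(\theta+\mathbf 1_j)\,e_{\gamma-\ba_j},\\
s_i\cdot p\,e_\gamma=(A\theta-\gamma)_i\,p\,e_\gamma
\end{gather*}
define commuting actions of $D$ and $\cA$. We have
\begin{equation}\label{eq-symbol}
x^u\del^ve_\gamma=[\theta]_u\,e_{\gamma+Au-Av}.
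\end{equation}
The component of degree $\gamma$ of a $\Gamma$-graded module $K$ is written $K[\gamma]$.\fin
\end{ntn}

\begin{lem}\label{lem-model}
Put $\cE_m=(\cO_T\otimes\cA/\fm^m)\,t^{-\beta-s}$.
\begin{enumerate}
\item We have $N/\fm^mN\simeq h_+\cE_m$, and $M_A^\beta\simeq\ol{De_\beta}$ via $1\mapsto e_\beta$.
\item We have $\End_D(M_A^\beta)=\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\del_j$ act on $\CC[x,t^{\pm1}]$ as $\del/\del x_j+t^{\ba_j}$. The map $x^ut^b\mapsto[\theta]_ue_{\beta+Au-b}$ is a $D$-linear bijection onto $N$. Since $[\theta]_{u+\mathbf 1_j}=(\theta_j-u_j)[\theta]_u$, it carries the operator
\[
\nabla_i=t_i\del_{t_i}+\sum_ja_{ij}x_jt^{\ba_j}-\beta_i
\]
to $s_i$. Factoring $h$ through its graph presents $h_+\cE_m$ as the quotient of $\CC[x,t^{\pm1}]\otimes\cA/\fm^m$ by the images of the $\nabla_i-s_i$. This proves the first claim. The submodule generated by $1$ is $\CC[x]\otimes\CC[\NN A]=D/DI_A$. On it, $s$ acts as right multiplication by $A\theta-\beta$. This proves the second claim.

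(2) An endomorphism sends $e_\beta$ to an element killed by $A\theta-\beta$. This element is a class $pe_\beta$ in $M_A^\beta[\beta]=P/(A\theta-\beta)$. Its image in $\ol N$ is killed by $\del^u-\del^v$ whenever $Au=Av$. So the function $p$ on $A^{-1}(\beta)$ is periodic under $\ker_\ZZ A$, and hence constant.
\end{proof}

\begin{ntn}
Let $\Pi$ be the finite set of pairs $\xi=(F,\lambda)$, where $F$ is a face and $\lambda$ is a coset of $\ZZ F$ contained in $\Gamma\cap\CC F$. Order $\Pi$ by inclusion in both entries, and put $d_\xi=d_F$. The largest element is $(A,\Gamma)$. The elements above $\xi$ are the $(G,\lambda+\ZZ G)$ with $G\supseteq F$. Choose $\gamma_\xi\in\lambda$ such that $-\operatorname{Re}\gamma_\xi$ is in the relative interior of $\RR_{\ge0}F$.

Let $Z_\xi(\gamma)\subseteq\CC^n$ be the union of the disjoint affine spaces $u+\CC^F$ with $u\in\NN^{F^c}$ and $\gamma-Au\in\lambda$. There are finitely many, because $\ell_F(Au)=\ell_F(\gamma)$. Put
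\[
N_\xi=\bigoplus_{\gamma\in\Gamma}\CC[Z_\xi(\gamma)]\,e_\gamma .
\]
The actions of $D$ and $\cA$ descend to this quotient of $N$. Restriction of functions makes the $N_\xi$ a sheaf on $\Pi$, again called $N$. Finally, define the open set
\[
\Delta_\beta=\{(F,\lambda)\in\Pi\mid\beta\notin\lambda+\NN A\}.
\]
Only $\Delta_\beta$ changes when $\beta$ is replaced by another element of $\Gamma$.\fin
\end{ntn}

Let $N^{F,\lambda}$ be the module $N$ formed for the matrix $F$, the lattice $\ZZ F$ and the coset $\lambda$. The map $pe_\gamma\mapsto\sum_u (x^u/u!)\otimes p(u,\theta_F)e_{\gamma-Au}$ is an isomorphism
\begin{equation}\label{eq-face}
N_\xi\simeq\CC[x_j\mid j\notin F]\otimes N^{F,\lambda},
\end{equation}
compatible with both actions and with restriction to smaller elements of $\Pi$. In particular $\ol{N_\xi}\simeq h_{F+}\cO^\lambda$, and each $N_\xi[\gamma]$ is free over $\cA_F$.

If $A$ is saturated and $\beta=0$, then $\Pi$ is the face poset and $\Delta_\beta=\emptyset$. For any $A$, an integer shift of $\beta$ makes $\Delta_\beta$ empty, because finitely many translates of $\NN A$ in $\Gamma$ always meet.

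\begin{lem}\label{lem-gkz}
We have $De_\beta\subseteq N(\Pi,\Delta_\beta)$. For each $\gamma$ there is $b_\gamma\in1+\fm$ with $b_\gamma\, N(\Pi,\Delta_\beta)[\gamma]\subseteq De_\beta$. Hence $M_A^\beta=\ol{N(\Pi,\Delta_\beta)}$.
\end{lem}
\begin{proof}
The set $\Omega=\{u\in\NN^n\mid Au+\beta-\gamma\notin\NN A\}$ is closed downwards. By \eqref{eq-symbol}, $(De_\beta)[\gamma]$ is spanned by the $[\theta]_u$ with $u\notin\Omega$. At $w\in\NN^n$, the polynomial $[\theta]_u$ is nonzero exactly when $u\le w$. So this span is the ideal of polynomials vanishing on $\Omega$.

The set $\Omega$ is a finite union of sets $w+\NN^I$. Let $F$ be the smallest face containing $I$. A positive multiple of $\sum_{j\in I}\ba_j$ is a combination of all columns of $F$ with positive integer coefficients. Hence $\NN A-\NN I=\NN A+\ZZ F$, and $w+\NN^I\subseteq\Omega$ holds if and only if $Aw+\beta-\gamma\notin\NN A+\ZZ F$. It follows that $\Omega$ is the union of the sets $u+\NN^F$ with
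\[
u\in\NN^{F^c},\qquad \beta\notin\gamma-Au+\ZZ F+\NN A,
\]
and that finitely many of them suffice.

The closures of those with $\gamma-Au\in\CC F$ are the components of the $Z_\xi(\gamma)$ with $\xi\in\Delta_\beta$. For each of the others, choose a linear form $\ell$ with $\ell(F)=0$ and $\ell(\gamma-Au)=1$. Then $1+\ell(s)=1+\ell(A\theta-\gamma)$ vanishes on $u+\CC^F$. A finite product of these factors serves as $b_\gamma$.
\end{proof}

Let $C_\xi$ be the image of $N_\xi^!$ in $\ol{N_\xi}$.

\begin{lem}\label{lem-simple}
The module $C_\xi$ is the minimal extension of $\cO^\lambda$ and the unique simple submodule of $\ol{N_\xi}$. For $m\ge1$, the module $N^!_\xi/\fm^mN^!_\xi$ has a unique maximal $D$-submodule, with quotient $C_\xi$.
\end{lem}
\begin{proof}
By \eqref{eq-face} and Kashiwara's equivalence, we may assume $\xi=(A,\Gamma)$. Call a module \emph{torsion} if $\del^A$ acts locally nilpotently. The minimal extension is the unique simple submodule of $\ol N=h_+\cO^\beta$, and the quotient by it is torsion.

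For $\gamma=\gamma_\xi-i\sum_j\ba_j$ with $i\ge0$, applying the forms $\ell_F$ shows that $\Delta_\gamma=\Pi\smallsetminus\{\xi\}$. By Lemma~\ref{lem-gkz}, $\ol{N^!_\xi}$ is generated by $e_\gamma=(\del^A)^ie_{\gamma_\xi}$ for every $i$. So it has no nonzero torsion quotient. Its image $C_\xi$, which is nonzero, is therefore the minimal extension.

The kernel $K$ of $\ol{N_\xi^!}\to\ol N$ is a quotient of $\Tor_1^{\cA}(N/N^!_\xi,\CC)$. It is torsion, since $N/N^!_\xi$ embeds in $\bigoplus_{\eta<\xi}N_\eta$. A submodule not contained in $K$ surjects onto $C_\xi$. The quotient by it is then torsion, hence zero. This settles $m=1$.

For general $m$, the operators $A\theta$ act locally finitely, with nilpotent part $s$. So all $D$-submodules are graded and stable under $\cA$, and $\fm$ kills every simple quotient.
\end{proof}

In particular, the $C_\xi$ are pairwise non-isomorphic, and $C_\xi$ has support $X_F$.

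\subsection{A decomposition}

A hat denotes $\fm$-adic completion in each degree $\gamma$ separately. In degree $\gamma$ it is the completion of finite $P$-modules along $A^{-1}(\gamma)$, and so it is exact.

\begin{lem}\label{lem-flabby}
The sheaf $\hN$ is flabby.
\end{lem}
\begin{proof}
Let $\Delta$ be open. It suffices to show that $P\to N(\Delta)[\gamma]$ is onto after localizing at each $v\in A^{-1}(\gamma)$. Let $F$ be the smallest face containing $\{j\mid v_j\notin\NN\}$, and put $\xi=(F,\sum_{j\in F}v_j\ba_j+\ZZ F)$. For $\eta=(G,\mu)$, we have $v\in Z_\eta(\gamma)$ exactly when $\eta\ge\xi$. In that case the component through $v$ is $v+\CC^G$.

So we must show that $P$ surjects onto $\varprojlim\CC[v+\CC^G]$, where $G$ runs through a downward closed set of faces above $F$. This can be checked for each monomial in $\theta-v$ separately. The set of those $G$ on which a given monomial is nonzero is closed under intersection. It is therefore empty or has a least element, which proves the claim.
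\end{proof}

For $\xi=(F,\lambda)$, define a flabby graded sheaf $\cL^\xi$ on $\Pi$ by
\[
\cL^\xi_\eta=\cA\otimes_{\cA_{A/F}}\cI^F_G\quad\text{if }\eta=(G,\mu)\ge\xi,\qquad \cL^\xi_\eta=0\quad\text{otherwise}.
\]
Shift the grading so that the section $1_\xi=1\otimes1$ has degree $d_\xi$. The stalk $\cL^\xi_\eta$ is free over $\cA_G$, and $\cL^\xi_\xi=(\cL^\xi_\xi)^!=\cA_F1_\xi$. By (I2), for $\eta\ne\xi$,
\begin{equation}\label{eq-deg}
\cL^\xi_\eta\text{ is generated in degrees }<d_\eta,\qquad(\cL^\xi_\eta)^!\text{ lives in degrees }>d_\eta.
\end{equation}
For a finite graded $\cA$-module $K$ and a vector space $C$, let $K\hat\otimes C=\prod_kK_k\otimes C$ be the completion of $K\otimes C$. The next proof adapts \cite[Thm.~2.3]{BBFK02}.

\begin{prop}\label{prop-dec}
For each $\gamma\in\Gamma$ there is an isomorphism of sheaves of $\cA$-modules
\[
\bigoplus_{\xi\in\Pi}\cL^\xi\hat\otimes\, C_\xi[\gamma]\simeq\hN[\gamma]
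\]
which, on the stalk at $\xi$ and modulo $\fm$, restricts to the inclusion $1_\xi\otimes C_\xi[\gamma]\to\ol{N_\xi}[\gamma]$.
\end{prop}
\begin{proof}
We omit $\gamma$. Suppose the isomorphism has been constructed below $\eta=(G,\mu)$. For $\xi<\eta$, the module $\cL^\xi_\eta\otimes C_\xi$ is free over $\cA_G$. By Lemma~\ref{lem-flabby}, its map to $\hN({<}\eta)$ lifts to $\hN_\eta$. On $1_\eta\otimes C_\eta$, use a linear section of $N_\eta^!\to C_\eta$. Extend to the completions.

The sequence $0\to C_\eta\to\ol{N_\eta}\to\ol{\hN({<}\eta)}\to0$ is exact. So by (I1) the map just defined is bijective modulo $\fm$. Both sides are completions of free $\cA_G$-modules, and hence it is bijective.
\end{proof}

We fix these isomorphisms. Put $\cL=\bigoplus_\xi\cL^\xi$, and let $R=\bigoplus_rR_r$ be its graded ring of $\cA$-linear endomorphisms. It is finite over $\cA$. Let $\eps_\xi\in R$ be the projection onto $\cL^\xi$.

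\begin{lem}\label{lem-pos}
We have $R_r=0$ for $r<0$, and $R_0=\bigoplus_\xi\CC\eps_\xi$.
\end{lem}
\begin{proof}
Let $f\colon\cL^\xi\to\cL^\eta$ be nonzero of degree $r\le0$, and let $\zeta$ be minimal with $f_\zeta\neq0$. Then $f_\zeta$ lands in $(\cL^\eta_\zeta)^!$. By \eqref{eq-deg}, $r=0$ and $\zeta=\xi=\eta$. So $f_\xi$ is a scalar $c$, and the same argument shows that $f-c\eps_\xi=0$.
\end{proof}

The isomorphisms of Proposition~\ref{prop-dec} need not be $D$-linear. However, a homogeneous $Q\in D$ acts on $\hN$ by $\cA$-linear, hence continuous, maps of sheaves. Since $\cL$ is finitely generated, this action has a unique expansion
\[
\sum_{r\ge0}Q_r,\qquad Q_r\in\bigoplus_{\xi,\eta}\eps_\eta R_r\eps_\xi\otimes\Hom_\CC(C_\xi,C_\eta).
\]
By uniqueness, the expansion is multiplicative in $Q$. The normalization in Proposition~\ref{prop-dec} gives $Q_0=\sum_\xi\eps_\xi\otimes Q|_{C_\xi}$. Thus, for a finite-dimensional $R$-module $K$ killed by $R_r$ for $r\gg0$, we obtain a $D$-module
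\[
\Phi(K)=\bigoplus_\xi\eps_\xi K\otimes C_\xi .
\]
The functor $\Phi$ is exact and sends the simple module $\CC_\xi$ belonging to $\eps_\xi$ to $C_\xi$. It sends a finite-dimensional graded subquotient of $\cL(\Pi)$ to the corresponding subquotient of $\hN$. For example, $\Phi(\ol{\cL_\xi})=\ol{N_\xi}$ and $\Phi(\ol{\cL^!_\xi})=\ol{N^!_\xi}$.

\subsection{The recursion}

Let $\rho_\eta$ denote restriction of global sections to the stalk at $\eta$.

\begin{prop}\label{prop-rec}
Define $U^k\subseteq\hN$ by $U^k=\hN$ for $k\le0$ and
\begin{equation}\label{eq-rec}
U^k=\bigcap_{d_\eta<k}\big(\fm\, U^{k-2}+\ker\rho_\eta\big)\qquad(k>0).
\end{equation}
Then $U^k[\gamma]$ is the completion of $J_k(\gamma)$, and it equals $\bigoplus_\xi\cL^\xi(\Pi)_{\ge k}\hat\otimes\, C_\xi[\gamma]$.
\end{prop}
\begin{proof}
The components of $Z_\eta(\gamma)$ are disjoint. By the Chinese remainder theorem, \eqref{eq-J} is therefore the recursion \eqref{eq-rec} in $N[\gamma]$. Completion commutes with sums and finite intersections, which gives the first claim.

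For the second, it suffices to check \eqref{eq-rec} for the submodules $\cL(\Pi)_{\ge k}$ of $\cL(\Pi)$. If $d_\eta<k$, then $\cL_\eta$ is generated in degrees $<k$, so $\fm\,(\cL_\eta)_{\ge k-2}=(\cL_\eta)_{\ge k}$. As $\rho_\eta$ is onto, the right side of \eqref{eq-rec} consists of the sections whose components of degree $<k$ vanish at every $\eta$ with $d_\eta<k$. Such a component is zero. Otherwise, at a minimal $\eta$ where it is nonzero, it lies in $\cL^!_\eta$, and \eqref{eq-deg} gives $d_\eta<k$.
\end{proof}

Define the finite-dimensional graded $\ol R$-module
\[
H=\ol{\cL(\Pi,\Delta_\beta)}=\bigoplus_\xi H^\xi,\qquad H^\xi=\eps_\xi H.
\]

\begin{cor}\label{cor-gr}
For all $A$ and $\beta$ we have $M_A^\beta=\Phi(H)$ and $W_{2d-k}M_A^\beta=\Phi(H_{\ge k})$. In particular,
\[
\gr^W_{2d-k}M_A^\beta\simeq\bigoplus_\xi H^\xi_k\otimes C_\xi .
\]
If $\xi=(F,\lambda)\notin\Delta_\beta$, then $H^\xi_k\simeq\IH^{k-d_F}(Y_{A/F})$.
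\end{cor}
\begin{proof}
By \eqref{eq-symbol}, $W_{2d-k}M_A^\beta$ is the image of $De_\beta\cap\bigoplus_\gamma J_k(\gamma)e_\gamma$. By Lemma~\ref{lem-gkz}, the completion of this module is $\hN(\Pi,\Delta_\beta)\cap U^k$. Now apply Proposition~\ref{prop-rec}. If $\xi\notin\Delta_\beta$, then $\cL^\xi$ vanishes on $\Delta_\beta$, and (I2) gives the last claim.
\end{proof}

\section{Weight filtrations for all real parameters}

\begin{thm}\label{thm-hodge}
Let $\ZZ A=\ZZ^d$ and $\beta\in\RR^d$. Then $M_A^\beta$ underlies a complex mixed Hodge module on $\widehat V$, unique up to tensoring with a one-dimensional Hodge structure. If it is normalized to have weight $d$ on $T$, then its weight filtration is that of Definition~\ref{def-W}.
\end{thm}

By uniqueness, this is the filtration of \cite{RW22} wherever the latter is defined. For $\beta\notin\RR^d$, the rank one connection $\cO^\beta$ is not unitary, so no mixed Hodge module structure exists.

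\begin{proof}
Uniqueness follows from Lemmas \ref{lem-mhm}(2) and \ref{lem-model}(2). In the rest of the proof, $W$ denotes Hodge-theoretic weight filtrations.

The connection $\cE_m$ is the tensor product of the unitary connection $\cO^\beta$ with the unipotent variation of \cite{HZ87} whose fiber is the truncated group ring of $\pi_1(T)$. It is a mixed Hodge module with $\fm^i\cE_m/\fm^{i+1}\cE_m$ pure of weight $d-2i$. So $N^{(m)}=N/\fm^mN=h_+\cE_m$ is a mixed Hodge module. The projections $N^{(m+1)}\to N^{(m)}$ and the maps $s_i\colon N^{(m)}(1)\to N^{(m)}$ are morphisms.

\smallskip
\emph{Step 1: for open $\Delta$, the module $N^{(m)}(\Delta)=\hN(\Delta)/\fm^m\hN(\Delta)$ is a quotient mixed Hodge module of $N^{(m)}$.}

This module is $\Phi(\cL(\Delta)/\fm^m\cL(\Delta))$, so its composition factors are among the $C_\eta$ with $\eta\in\Delta$. Enlarge $\Delta$ to $\Pi$ through open sets, one element $\zeta$ at a time. By flabbiness, this filters the kernel of $N^{(m)}\to N^{(m)}(\Delta)$ by quotients $K_\zeta$ of $N^!_\zeta/\fm^mN^!_\zeta$, with $\zeta\notin\Delta$. By Lemma~\ref{lem-simple}, the kernel has no nonzero map to any $C_\eta$ with $\eta\in\Delta$. All $C_\eta$ underlie Hodge modules, because $\beta$ is real. So Lemma~\ref{lem-mhm}(1) applies.

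In particular, $N^{(m)}_\xi=N_\xi/\fm^mN_\xi$ is a quotient mixed Hodge module of $N^{(m)}$.

\smallskip
\emph{Step 2: the lowest weight $w_\xi$ of $\ol{N_\xi}$ is $2d-d_\xi$.}

By (H1), $w_\xi$ is the weight of the submodule $C_\xi$. The claim holds for the largest element of $\Pi$. For any other $\xi=(F,\lambda)$, choose $\eta=(G,\mu)>\xi$ with $d_G=d_F+1$. The Hodge module $\ol{N_\eta}$ is the direct image of its restriction to $T_G$, since this is true of the underlying $D$-module. That restriction has rank one and weight $w_\eta$.

Over the open set $\del^F\ne0$, the normalization of $X_G$ is $\CC\times(\CC^*)^{d_F}$. There the direct image from $T_G$, divided by the minimal extension, is zero or pure of weight $w_\eta+1$. The normalization map is finite and an isomorphism over $T_G$, so it preserves weights and minimal extensions. Hence $\ol{N_\eta}/C_\eta$ is pure of weight $w_\eta+1$ on this open set. Since $\ol{N_\xi}$ is a quotient of it, $w_\xi=w_\eta+1$.

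\smallskip
\emph{Step 3: the layer $K_\zeta$ of Step 1 has weights $\le2d-d_\zeta$.}

Restriction to the stalk at $\zeta$ is a morphism $K_\zeta\to\ol{N_\zeta}$ with image $C_\zeta$. By Lemma~\ref{lem-simple} and (H1), this image is the part of highest weight. Now use Step 2. In particular, $N^{(m)}$ has weights $\le2d$.

\smallskip
\emph{Step 4: the recursion.}

For $2m\ge k$, let $V^k\subseteq\hN$ be the preimage of $W_{2d-k}N^{(m)}$. It does not depend on $m$, since $\fm^mN^{(m')}$ has weights $\le2d-2m$. By strictness, it maps onto $W_{2d-k}N^{(m)}$ for every $m$. We have $V^k=\hN$ for $k\le0$, and $\fm V^{k-2}\subseteq V^k$. We claim that the $V^k$ satisfy \eqref{eq-rec}.

Let $p\in V^k$ and $d_\eta<k$. By Step 2, $p$ maps to zero in $\ol{N_\eta}$. By strictness, its image in $N_\eta^{(m)}$ lies in
\[
W_{2d-k}N_\eta^{(m)}\cap\fm N^{(m)}_\eta=\fm\,W_{2d-k+2}N^{(m)}_\eta ,
\]
which is the image of $\fm V^{k-2}$. For large $m$ we have $\fm^m\hN\subseteq\fm V^{k-2}$. Hence $p\in\fm V^{k-2}+\ker\rho_\eta$.

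Conversely, let $p\in\hN[\gamma]$ lie in $\fm V^{k-2}+\ker\rho_\eta$ whenever $d_\eta<k$. Put $\rho=(\rho_\eta)_{d_\eta<k}$. Modulo $\fm^m$, the element $\rho(p)$ lies in $W_{2d-k}$. By strictness, there is $p'\in V^k[\gamma]$ with $\rho(p-p')\in\fm^m\bigoplus_\eta\hN_\eta$. Apply the Artin--Rees lemma over the Noetherian ring $\hN[\gamma]$. For large $m$ it gives $p-p'\in\fm^k\hN+\ker\rho$. The first summand lies in $V^k$. So does the second, by Step 3 for $\Delta=\{\eta\mid d_\eta<k\}$. Thus $p\in V^k$, and we conclude that $V^k=U^k$.

\smallskip
\emph{Step 5: passage to $M_A^\beta$.}

The kernel $M^{(m)}$ of $N^{(m)}\to N^{(m)}(\Delta_\beta)$ is a mixed Hodge submodule. It is the image of $\hN(\Pi,\Delta_\beta)$. Since $H$ is finite-dimensional, for large $m$ we have
\[
\cL(\Pi,\Delta_\beta)\cap\fm^m\cL(\Pi)\subseteq\fm\,\cL(\Pi,\Delta_\beta).
\]
For such $m$, the mixed Hodge module $M^{(m)}/\fm M^{(m)}$ has underlying module $\Phi(H)=M_A^\beta$. Its weight filtration is induced from that of $N^{(m)}$. By Step 4 and Proposition~\ref{prop-rec}, its level $2d-k$ is $\Phi(H_{\ge k})$. Corollary~\ref{cor-gr} finishes the proof.
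\end{proof}

\section{Submodules of $A$-hypergeometric systems}\label{sec-sub}

From now on $\beta\in\CC^d$ is arbitrary, and $W$ is as in Definition~\ref{def-W}. Put $R_+=R_{>0}$. The algebra $\ol R$ is finite-dimensional, with radical $\ol R_+$.

\subsection{The submodule lattice}

\begin{lem}\label{lem-factor}
Let $\Delta\subseteq\Pi$ be open.
\begin{enumerate}
\item Every morphism $\cL^\xi|_\Delta\to\cL^\eta|_\Delta$ extends to $\Pi$.
\item A morphism $f\colon\cL^\xi\to\cL^\eta$ that vanishes on $\Delta$ is a sum of morphisms factoring through sheaves $\cL^\zeta$ with $\zeta\ge\xi,\eta$ and $\zeta\notin\Delta$.
\item The $R$-module $\cL(\Pi,\Delta)$ is generated by the $1_\zeta$ with $\zeta\notin\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), extend one stalk at a time. This is possible because the source has free stalks and the target is flabby.

For (2) and (3), use descending induction on $\Delta$, and let $\zeta$ be minimal outside $\Delta$. The map $f_\zeta$ vanishes unless $\zeta\ge\xi,\eta$. It sends the free module $\cL^\xi_\zeta$ into $(\cL^\eta_\zeta)^!$. So it is a sum of composites $\cL^\xi_\zeta\to\cL^\zeta_\zeta\to(\cL^\eta_\zeta)^!$. Each factor defines a morphism over $\Delta\cup\{\zeta\}$ that is zero on $\Delta$. Extend the factors by (1) and subtract their composites from $f$. The result vanishes on $\Delta\cup\{\zeta\}$, which proves (2).

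Similarly, a section $a\in\cL(\Pi,\Delta)$ has $a_\zeta\in\cL^!_\zeta$. So there is $g\colon\cL^\zeta\to\cL$ such that $a-g(1_\zeta)$ vanishes on $\Delta\cup\{\zeta\}$. This proves (3).
\end{proof}

\begin{lem}\label{lem-ext}
The map $\Ext^1_{\ol R}(\CC_\xi,\CC_\eta)\to\Ext^1_D(C_\xi,C_\eta)$ induced by $\Phi$ is injective.
\end{lem}
\begin{proof}
For $\zeta=(G,\mu)$, taking stalks at $\zeta$ gives maps of left and right $R$-modules
\[
R\eps_\zeta\to\cL^!_\zeta,\quad f\mapsto f_\zeta(1_\zeta),\qquad\qquad
\eps_\zeta R\to\Hom_\cA(\cL_\zeta,\cA_G),\quad f\mapsto f_\zeta .
\]
By Lemma~\ref{lem-factor}, both are onto, and their kernels lie in $\sum_{\zeta'>\zeta}R\eps_{\zeta'}R$.

Let $0\to\CC_\eta\to K\to\CC_\xi\to0$ be a non-split sequence of $\ol R$-modules. Suppose first that $\eta\not>\xi$. Then $K$ is generated by an element of $\eps_\xi K$ and is killed by all $\eps_{\zeta'}$ with $\zeta'>\xi$. So $K$ is a quotient of $\ol{\cL^!_\xi}$, and $\Phi(K)$ is a quotient of $\ol{N^!_\xi}$.

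Suppose now that $\eta>\xi$. The same reasoning shows that the right module $K^*$ is a quotient of $(\ol{\cL_\eta})^*$. So $\Phi(K)$ embeds in $\ol{N_\eta}$.

In both cases, $\Phi(K)$ is indecomposable by Lemma~\ref{lem-simple}.
\end{proof}

\begin{thm}\label{thm-lattice}
For all $A$ and all $\beta\in\CC^d$, the functor $\Phi$ is an isomorphism from the lattice of all $\ol R$-submodules of $H$, graded or not, onto the lattice of all $D$-submodules of $M_A^\beta$.
\end{thm}
\begin{proof}
Let $K$ be a finite-dimensional $\ol R$-module. We claim that $\Hom(\CC_\xi,K)\to\Hom(C_\xi,\Phi(K))$ is bijective and that the corresponding map on $\Ext^1$ is injective. For simple $K$, this follows from Lemmas \ref{lem-simple} and \ref{lem-ext}. The general case follows by induction on the length and the five lemma.

Hence every simple submodule of $\Phi(K)$ is $\Phi(K')$ for a simple submodule $K'\subseteq K$. Pass to $K/K'$ and use induction. It follows that every submodule of $\Phi(K)$ comes from a submodule of $K$, which is unique by the definition of $\Phi$. Take $K=H$.
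\end{proof}

\subsection{Radicals and socles}

\begin{prop}\label{prop-deg1}
The algebra $\ol R$ is generated in degrees $0$ and $1$.
\end{prop}
\begin{proof}
Let $f\colon\cL^\xi\to\cL^\eta$ be homogeneous of degree at least $2$. We show that $f\in R_+^2+\fm R$.

First suppose that $A$ is saturated and pointed, $d>0$, $\beta=0$, and that $\xi,\eta$ are the smallest and the largest face, in either order. Let $Y$ be the toric variety with fan the faces of $\sigma$. The space $\eps_\eta(\ol R_+/\ol R{}_+^2)\eps_\xi$ is dual to $\Ext^1_{\ol R}(\CC_\xi,\CC_\eta)$. By Lemma~\ref{lem-ext}, its dimension is at most $\dim\Ext^1_D(C_\xi,C_\eta)$. By adjunction and duality, the latter is the dimension of the degree $-1$ stalk of the intersection complex of $X_A$ at the fixed point, which is $\ih^{d-1}(X_A)$.

The degree one part of this space is $\eps_\eta R_1\eps_\xi$. By (I2) and Poincar\'e duality, it has dimension $\ih^{d-1}(Y)$. Now $\ih^{d-1}(Y)=\ih^{d-1}(X_A)$. Indeed, both vanish for even $d$. For odd $d$, the equality is the coefficient of cohomological degree $d-1$ in Stanley's identity
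\[
\sum_F(-1)^{d_F}\Big(\sum_i\ih^i(Y_{A/F})\,t^i\Big)\Big(\sum_j\ih^j(X_F)\,t^j\Big)=0
\]
\cite[Lemma~3.16]{RW22}, to which only the two extreme faces contribute. So the space is concentrated in degree one, as required.

In general, let $\Delta$ be the smallest open set containing $\xi$ and $\eta$. By Lemmas \ref{lem-factor}(2) and \ref{lem-pos}, it suffices to find an element of $\eps_\eta(R_+^2+\fm R)\eps_\xi$ that agrees with $f$ on $\Delta$. If $\xi,\eta$ are incomparable, then $f|_\Delta=0$. If they are equal, $f|_\Delta$ is multiplication by an element of $\fm$.

Otherwise, they bound an interval in $\Pi$, with extreme faces $F\subsetneq G$. For $\zeta$ in this interval, the sheaves $\cL^\zeta|_\Delta$ arise from those of a saturated matrix with cone $G/F$, by the flat base change $\cA_{G/F}\to\cA_G$ and a common shift. So do the modules of morphisms between them. Apply the first case to that matrix, and extend the resulting factors to $\Pi$ by Lemma~\ref{lem-factor}(1).
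\end{proof}

Together with Lemma~\ref{lem-factor}(3), this gives
\begin{equation}\label{eq-Hk}
H_{\ge k}=\sum_{\zeta\notin\Delta_\beta}\ol R_{\ge k-d_\zeta}\,1_\zeta,\qquad \ol R_{\ge r}=\ol R\cdot\ol R_r=(\ol R_+)^r\quad(r\ge0).
\end{equation}
Recall that $B^k$ is the smallest submodule of $M_A^\beta$ whose quotient has support of dimension less than $k$.

\begin{cor}\label{cor-rad}
The following holds on $M_A^\beta$, for all $A$ and $\beta$.
\begin{enumerate}
\item $W_{2d-k}=B^k+\rad W_{2d-k+1}$ for $k\ge1$.
\item If $\Pi\smallsetminus\Delta_\beta$ has a least element $\xi$, then $W_{2d-d_\xi-k}=\rad^kM_A^\beta$.
\item If $\Delta_\beta=\emptyset$, so that $M_A^\beta=h_+\cO^\beta$, then $W_{d+e}=\soc^{e+1}M_A^\beta$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm-lattice}, we may argue in $H$.

(1) The submodule $B^k$ corresponds to $\sum_{d_\zeta\ge k}\ol RH^\zeta$. It lies in $H_{\ge k}$, as does $\ol R_+H_{\ge k-1}$. By \eqref{eq-Hk}, these two span $H_{\ge k}$.

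(2) For $\zeta\ge\xi$, the stalk of $1_\xi$ is part of a basis of $\cL^\xi_\zeta$. By Lemma~\ref{lem-factor}(1), some homogeneous morphism therefore sends $1_\xi$ to $1_\zeta$. So $H=\ol R1_\xi$, and $H_{\ge d_\xi+k}=(\ol R_+)^kH$.

(3) Here $H$ lives in degrees $\le d$, and its socle is the line $H_d$ by Lemma~\ref{lem-simple}. By Proposition~\ref{prop-deg1}, no nonzero homogeneous element of lower degree is killed by $R_1$. So the annihilator of $(\ol R_+)^{e+1}$ is $H_{\ge d-e}$.
\end{proof}

Suppose that $A$ is saturated and pointed and that $\beta=0$. If $Au$ is interior to $F$, then $\Delta_{-Au}=\{G\mid G\not\supseteq F\}$. By Lemma~\ref{lem-gkz}, $\del^u$ generates the same submodule of $M_A^0$ as any positive power of $\del^F$. Hence $B^k=\sum_{d_F\ge k}D\del^F$, which is Batyrev's filtration.

\section{Explicit generators in every dimension}

For $p\in P$, let $p|_G$ be obtained by setting $\theta_j=0$ for $j\notin G$. Let $E_F$ be the space of Euler operators $\sum_j\ell(\ba_j)\theta_j$, where $\ell$ is a linear form vanishing on $F$.

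\begin{defn}\label{def-P}
Put $\cP_F^0=\CC$. For $i>0$, let $\cP^i_F$ be the space of forms $p$ of degree $i$ in the $\theta_j$ with $j\notin F$ such that
\[
p|_G\in\big(E_F\cdot\cP^{i-1}_F\big)\big|_G\qquad\text{for all faces }G\supseteq F\text{ with }d_G<d_F+2i.
\]
Here the dot denotes the span of the products. For $\xi=(F,\lambda)$, let $\cP^i_\xi$ consist of those $p\in\cP^i_F$ with $p|_G=0$ for all $(G,\mu)\in\Delta_\beta$ with $(G,\mu)\ge\xi$.\fin
\end{defn}

\begin{thm}\label{thm-gens}
For all $A$, all $\beta\in\CC^d$ and all $k$, the submodule $W_{2d-k}$ of $M_A^\beta=\ol{N(\Pi,\Delta_\beta)}$ is generated over $D$ by the classes of
\begin{enumerate}
\item[(a)] $p\,e_{\gamma_\xi}$, for $\xi\in\Pi$, $d_\xi+2i=k$ and $p\in\cP^i_\xi$;
\item[(b)] $e_{\gamma_\xi}$, for $\xi\notin\Delta_\beta$ and $d_\xi>k$.
\end{enumerate}
In \textup{(a)} one may omit every $\xi$ with $H^\xi_k=0$. For saturated pointed $A$ and $\beta=0$, formula \eqref{eq-gens0} holds.
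\end{thm}

To write a generator as a differential operator, multiply it by the factor $b_{\gamma_\xi}$ of Lemma~\ref{lem-gkz} and use \eqref{eq-symbol}.

\begin{proof}
Fix $\xi=(F,\lambda)$ and put $\gamma=\gamma_\xi$. Suppose that $u+\CC^G$ is a component of $Z_\eta(\gamma)$. Then $0\le\ell_G(Au)=\ell_G(\operatorname{Re}\gamma)\le0$, which forces $u=0$ and $\eta\ge\xi$. So $N_\eta[\gamma]$ is $\CC[\theta_j\mid j\in G]$ for $\eta=(G,\mu)\ge\xi$, and is zero otherwise. The linear forms in $\cA_{A/F}$ act on these modules as the elements of $E_F$.

It follows that $\cP^i_\xi e_\gamma\subseteq N(\Pi,\Delta_\beta)$ and that $J_{d_F}(\gamma)=P$. Comparing Definition~\ref{def-P} with \eqref{eq-J}, we get $\cP^i_F\subseteq J_{d_F+2i}(\gamma)$ by induction on $i$. Hence the listed elements generate a submodule $M'$ of $W_{2d-k}$.

The graded sheaf $G\mapsto\CC[\theta_j\mid j\in G\smallsetminus F]$ on the faces above $F$ is flabby, by the monomial argument of Lemma~\ref{lem-flabby}. Its stalks are $\cA_{G/F}$-modules. As in Lemma~\ref{lem-factor}(1), it receives a morphism $\iota$ from $\cI^F$ with $\iota(1)=1$, sending elements of degree $2i$ to forms of degree $i$.

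We claim that $\iota(a)\in\cP^i_F$ for every global section $a$ of degree $2i$. Let $i>0$ and $d_G<d_F+2i$. By (I2) and flabbiness, the stalk $a_G$ is a sum of linear forms times stalks of global sections of degree $2i-2$. The claim follows by induction. If moreover $a$ vanishes on the part of $\Delta_\beta$ above $\xi$, then $\iota(a)\in\cP^i_\xi$. Such sections represent all of $H^\xi_{d_F+2i}$.

Extending scalars turns $\iota$ into a morphism $\cL^\xi\to\hN[\gamma]$. Expand it by degrees, using Proposition~\ref{prop-dec}. By Lemma~\ref{lem-pos}, there is $z\in C_\xi[\gamma]$, independent of $a$, with
\[
\iota(a)e_\gamma\equiv a\otimes z\pmod{U^{d_F+2i+1}}.
\]
The stalk at $\xi$ shows that $z$ is the class of $e_\gamma$ in $\ol{N_\xi}$, so $z\ne0$.

By Theorem~\ref{thm-lattice}, $M'=\Phi(H')$ for a submodule $H'\subseteq H_{\ge k}$. The lowest degree terms of the elements of $H'$ span a graded submodule of the same dimension. By the congruence above, it contains $H_k$ and all $1_\xi$ with $\xi\notin\Delta_\beta$ and $d_\xi>k$. By \eqref{eq-Hk}, these generate $H_{\ge k}$. So $H'=H_{\ge k}$ and $M'=W_{2d-k}$. Elements of type (a) were used only when $H^\xi_k\neq0$.

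Finally, let $A$ be saturated and pointed and $\beta=0$. Take $\gamma_\xi=-\sum_{j\in F}\ba_j$. Then $pe_{\gamma_\xi}=p(\theta)\del^Fe_0$ and $\cP^i_\xi=\cP^i_F$. For $k\ge0$, the elements (b) are redundant, because $\del^F$ is a multiple of $\del^{F'}$ for a face $F'\subseteq F$ of dimension $k$.
\end{proof}

\begin{ex}
The space $\cP^1_F$ consists of the forms $\sum_{j\notin F}c_j\theta_j$ such that, on each face covering $F$, the coefficient $c_j$ is proportional to $\ell_F(\ba_j)$. For $d=3$, the operators $e_r$ of \cite[\S5]{RW22} are elements of $\cP^1_\emptyset$.\fin
\end{ex}

\begin{ex}
Here is a case with $d=5$. Let $A$ have the columns $(1,v)$ with $v\in\{0,1\}^4$, and let $\beta=0$. For $I\subseteq\{1,2,3,4\}$ put
\[
\Theta_I=\sum_v(-1)^{\sum_{i\in I}v_i}\,\theta_v .
\]
The Euler operators are spanned by the $\Theta_I$ with $|I|\le1$. The space $\cP^1_\emptyset$ contains all linear forms. The space $\cP^2_\emptyset$ consists of the quadrics whose restriction to each of the $24$ squares lies in the ideal of the restricted Euler operators. It contains
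\[
q_1=\Theta_{12}\Theta_{34},\qquad q_2=\Theta_{13}\Theta_{24},\qquad q_3=\Theta_{14}\Theta_{23},
\]
since on each square one of the two factors restricts to an Euler operator.

Modulo Euler operators, $\cP^2_\emptyset$ has dimension $66-24=42$. Decomposing under the reflections $v_i\mapsto1-v_i$ shows that it is spanned by the $q_i$ and the $40$ monomials $\theta_v\theta_{v'}$ with $v,v'$ on no common square. These monomials lie in $B^4$. For $F\neq\emptyset$ the cone $\sigma/F$ is simplicial, so $H^F$ lives in degree $d_F$ only. Hence
\begin{gather*}
W_5=B^5,\qquad W_6=B^4+Dq_1+Dq_2+Dq_3,\qquad W_7=B^3,\\
W_8=B^2+\sum_vD\theta_v,\qquad W_9=B^1,\qquad W_{10}=M_A^0 .
\end{gather*}
\fin
\end{ex}

\begin{ex}
Let $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$, which is not normal, and let $\beta=(1,2)$. Then $\Pi$ is the face poset and $\Delta_\beta=\{\emptyset\}$. So $H^\emptyset=\fm/\fm^2$ has dimension two and sits in degree two. Thus $W_1=0$ and $W_3=M_A^\beta$, with
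\[
W_2\simeq C_A\oplus C_\emptyset^{\oplus2},\qquad W_3/W_2\simeq C_{\{1\}}\oplus C_{\{4\}}.
\]
Compared with $h_+\cO_T$, there is one more copy of $C_\emptyset=\CC[x]$. This is the familiar jump of the rank from $4$ to $5$ \cite{SST00}.\fin
\end{ex}

\section{Concluding remarks}

\begin{enumerate}
\item For homogeneous saturated $A$, the system $M_A^0$ is also a mixed Hodge module on $\Spec\CC[x]$. By \cite[\S4.2]{RW22}, its weight filtration is a shift of the one studied here, so \eqref{eq-gens0} describes it as well.

\item Our generators are the solutions of explicit linear systems, and in general they are not minimal. We do not obtain a combinatorial basis of $\IH^\bullet(Y_{A/F})$, nor a cancellation-free formula for its dimension. It would be interesting to find natural spanning sets for the spaces $\cP^i_F$.
\end{enumerate}

\section*{List of symbols}
\begin{itemize}
\item $J_k(\gamma)\subseteq P=\CC[\theta]$, the ideals of \eqref{eq-J},
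\item $\cA=\CC[s]$, the ring of the parameter deformation, with maximal ideal $\fm$,
\item $\Pi$, the poset of pairs $\xi=(F,\lambda)$, with the open subset $\Delta_\beta$,
\item $N_\xi$, the polynomial model along $\xi$, and $C_\xi$, the simple module of $\xi$,
\item $\cI^F$ and $\cL^\xi$, the intersection cohomology sheaves,
\item $R=\End(\cL)$, and $H$, the $R$-module with $\Phi(H)=M_A^\beta$,
\item $B^k$, the filtration by dimension of support,
\item $\cP^i_F$ and $\cP^i_\xi$, the spaces of generators.
\end{itemize}

\begin{thebibliography}{BBFK02}

\bibitem[BBFK02]{BBFK02} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.

\bibitem[Bat93]{Bat93} V.~Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. \textbf{69} (1993), 349--409.

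\bibitem[BGS96]{BGS96} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[Bor14]{Bor14} L.~Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. \textbf{163} (2014), 1105--1126.

\bibitem[BM03]{BM03} L.~Borisov and A.~Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003), 355--390.

\bibitem[Bra06]{Bra06} T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. \textbf{2} (2006), 1149--1186.

\bibitem[BL06]{BL06} T.~Braden and V.~Lunts, \emph{Equivariant-constructible Koszul duality for dual toric varieties}, Adv. Math. \textbf{201} (2006), 408--453.

\bibitem[BL03]{BL03} P.~Bressler and V.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. \textbf{135} (2003), 245--278.

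\bibitem[DV23]{DV23} D.~Davis and K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem[Fan20]{Fan20} J.~Fang, \emph{Composition series for GKZ-systems}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3445--3481.

\bibitem[HZ87]{HZ87} R.~Hain and S.~Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987), 83--124.

\bibitem[Kar19]{Kar19} K.~Karu, \emph{Relative hard Lefschetz theorem for fans}, Adv. Math. \textbf{347} (2019), 859--903.

\bibitem[LP26]{LP26} A.~L\H{o}rincz and M.~Perlman, \emph{Calculating Hodge and weight filtrations on localizations}, arXiv:2609.36180.

\bibitem[LY26]{LY26} A.~L\H{o}rincz and R.~Yang, \emph{Filtrations on D-modules and multiplicities of roots of Bernstein--Sato polynomials}, arXiv:2609.05215.

\bibitem[Moc15]{Moc15} T.~Mochizuki, \emph{Mixed twistor $\mathcal D$-modules}, Lecture Notes in Math. 2125, Springer, 2015.

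\bibitem[Rei14]{Rei14} T.~Reichelt, \emph{Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules}, Compositio Math. \textbf{150} (2014), 911--941.

\bibitem[RW22]{RW22} T.~Reichelt and U.~Walther, \emph{Weight filtrations on GKZ-systems}, Amer. J. Math. \textbf{144} (2022); arXiv:1809.04247.

\bibitem[Sai90a]{Sai90a} Morihiko Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai90b]{Sai90b} Morihiko Saito, \emph{Extension of mixed Hodge modules}, Compositio Math. \textbf{74} (1990), 209--234.

\bibitem[Sai01]{Sai01} Mutsumi Saito, \emph{Isomorphism classes of $A$-hypergeometric systems}, Compositio Math. \textbf{128} (2001), 323--338.

\bibitem[Sai11]{Sai11} Mutsumi Saito, \emph{Irreducible quotients of $A$-hypergeometric systems}, Compositio Math. \textbf{147} (2011), 613--632.

\bibitem[SS]{SS} C.~Sabbah and C.~Schnell, \emph{The MHM project}, book manuscript.

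\bibitem[SST00]{SST00} Mutsumi Saito, B.~Sturmfels and N.~Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[SW09]{SW09} M.~Schulze and U.~Walther, \emph{Hypergeometric $\mathcal D$-modules and twisted Gau\ss--Manin systems}, J. Algebra \textbf{322} (2009), 3392--3409.

\bibitem[Ste19]{Ste19} A.~Steiner, \emph{$A$-hypergeometric modules and Gauss--Manin systems}, J. Algebra \textbf{524} (2019), 124--159.

\bibitem[Sti98]{Sti98} J.~Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Sci. Publ., 1998, 412--452.

\bibitem[Tsa22]{Tsa22} L.~H.~Tsang, \emph{Filtrations on combinatorial intersection cohomology and invariants of subdivisions}, arXiv:2205.03992.

\end{thebibliography}
\end{document}
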